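\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sq}{\operatorname{sq}}

\title{Dense dilations by primes and by polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every sufficiently large subset of the circle has an $\varepsilon$-dense integer dilate. We show that $O(\varepsilon^{-2}(\log\log(1/\varepsilon))^2)$ points suffice, even for a dilation by a prime. This is optimal up to the double logarithms. For dilations by the values of a polynomial of degree $d\ge2$, we lower the exponent $2d$ of Alon and Peres to $10/3$ in all cases, and to $3$ for the squares and for most other polynomials.
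\end{abstract}
\maketitle

\section{Introduction and statement of results}

Glasner's Theorem \cite{G} states that any infinite set $X\subset\T=\mathbb{R}/\Z$ can be spread around the circle by a dilation: for every $\varepsilon>0$ there is an integer $n$ such that
\[nX:=\{nx:x\in X\}\]
is \emph{$\varepsilon$-dense}, meaning that it meets every closed arc of length $\varepsilon$.

Berend and Peres \cite{BP} showed that large finite sets have the same property. Let $k(\varepsilon)$ be the least $k$ such that every set of $k$ points has an $\varepsilon$-dense dilate. They proved that
\[\varepsilon^{-2}\ll k(\varepsilon)\le (c_1/\varepsilon)^{c_2/\varepsilon}.\]
For the lower bound one can take the fractions with denominator less than $1/\varepsilon$, since their dilates all miss an open arc of length greater than $\varepsilon$ next to $0$. The problem of determining the order of magnitude of $k(\varepsilon)$ was taken up by Alon and Peres \cite{AP}, who obtained
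\begin{equation}\label{APbound}
k(\varepsilon)\ll \varepsilon^{-2}\exp\Bigl(\frac{3\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Bigr).
\end{equation}

Alon and Peres also restricted the multiplier to arithmetic sequences. For a non-constant $f\in\Z[t]$, let $k_f(\varepsilon)$ be the least $k$ such that, for every set $X$ of $k$ points, $f(p)X$ is $\varepsilon$-dense for some prime $p$. We write $k_{\mathbb P}(\varepsilon)$ when $f(t)=t$. Clearly $k_f(\varepsilon)\ge k(\varepsilon)$. For every $\delta>0$ it is known that
\[k_{\mathbb P}(\varepsilon)\ll_\delta\varepsilon^{-2-\delta},\qquad k_f(\varepsilon)\ll_{f,\delta}\varepsilon^{-2\deg f-\delta}.\]
The first bound is from \cite{AP}. The second was proved there for integer arguments, and by Nair and Velani \cite{NV} for prime arguments. Later work has concentrated on higher-dimensional tori, see e.g.\ \cite{BF,KL,Ra,Sh}. Kelly and L\^e \cite{KL} point out that the best exponents for polynomials are unknown even on the circle.

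Our first result determines the order of magnitude for primes up to double logarithms.

\begin{thm}\label{thm_primes}
For $0<\varepsilon\le1/10$ we have
\[\varepsilon^{-2}\ll k_{\mathbb P}(\varepsilon)\ll\varepsilon^{-2}\Bigl(\log\log\frac1\varepsilon\Bigr)^2.\]
\end{thm}

Our second result improves the exponent for every polynomial of degree at least two.

\begin{thm}\label{thm_poly}
Let $f\in\Z[t]$ be non-constant, let $\kappa$ be the greatest common divisor of the multiplicities of its complex roots, and put
\[\theta:=\begin{cases}3&\text{if }\kappa\le2,\\ 10/3&\text{if }\kappa\ge3.\end{cases}\]
Then $k_f(\varepsilon)\ll_{f,\delta}\varepsilon^{-\theta-\delta}$ for all $\delta>0$ and $0<\varepsilon\le 1$.
\end{thm}

We add a few comments on these statements.

\begin{enumerate}
\item Neither theorem closes the gap completely. We expect that $k_{\mathbb P}(\varepsilon)\asymp\varepsilon^{-2}$ and $k_f(\varepsilon)=\varepsilon^{-2+o(1)}$, but we do not prove either statement.
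\item Since $k(\varepsilon)\le k_{\mathbb P}(\varepsilon)$, Theorem \ref{thm_primes} also sharpens \eqref{APbound}. For rational points it says that every set of $k\ge10$ roots of unity has a Galois conjugate whose gaps are all $O(k^{-1/2}\log\log k)$, whatever the orders of the roots.
\item The exponent $3$ applies to all quadratics and to every polynomial with a simple root. For the squares the previous exponent was $4$.
\item We start, as in \cite{AP,KL}, from the fact that a gap forces large exponential sums. Several other devices are borrowed. Lemma \ref{lem_cluster} is the ball-growing argument from graph decompositions \cite{Aw}. Lemma \ref{lem_rec} uses Chebyshev's identity in the way familiar from mean values of multiplicative functions \cite{HT}. Our orthogonal decompositions are of Hoeffding's type \cite{Ho}. Discarding the critical points of $f$ to get square-root cancellation is an idea used by Rice \cite{Ri}.
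\end{enumerate}

\section{Heuristic overview of the proofs}

Let $H\approx1/\varepsilon$, let $|X|=k$, and put $F(m)=\sum_{x\in X}e(mx)$. If $pX$ has a gap of length $\varepsilon$, then
\[\sum_{h\le H}|F(hp)|\gg k.\]
Square-root cancellation would give $k\ll H^2$. It can fail for individual $h$, because many points of $X$ may differ by multiples of $1/h$. Alon and Peres pass to the mean square over $h$ and count such pairs, which costs a factor comparable to the maximal order of the divisor function. A mean square can be dominated by a few untypical $h$, so we keep the first moment.

We may assume that $X$ is rational. Then $F$ is a function on the profinite integers, in which the primes are equidistributed on the unit group $U$. The sets $hU$ are disjoint, and this leads to square-root cancellation when $h$ is weighted by $1/h$. The difficulty is that we need the single range $h\asymp H$, which is one of about $\log H$ dyadic ranges.

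To move between ranges, we remove a prime factor $\ell$ from $h$, chosen with probability about $\log\ell/\log H$. One part of $F$ does not notice whether its argument is divisible by $\ell$. For this part we replace $h$ by $h/\ell$, which is logarithmically distributed, and obtain a contribution $O(H\sqrt k)$. The other part reflects cosets of the subgroup of order $\ell$ inside $X$, and it presents the same problem with $H/\ell$ in place of $H$. Each round reduces $\log H$ by a constant factor on average, so there are about $\log\log H$ rounds.

The recursion is almost lossless provided that each component of $F$ only notices primes whose product $N$ is not much larger than $H$. We remove the larger $N$ beforehand. Those with unusually many prime factors are too rare to matter, and of the rest only a few can divide any one denominator.

For polynomials the new difficulty is that $f(n)a/q$ is biased even after averaging over $n$. Weil's bound disposes of denominators $q>H^2$. For smaller $q$ we use the orthogonality of multiplicative characters to gain a factor $H$ in the sum over $h$, which gives the exponent $3$. The characters of order dividing $\kappa$ do not oscillate on the values of $f$. We treat them using the bounds of Burgess and of P\'olya--Vinogradov.

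\section{Proofs of the Theorems}

\subsection*{Notation}
The letters $p,\ell$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $e(z)=e^{2\pi iz}$. Let $\widehat\Z=\prod_p\Z_p$ and $U=\prod_p\Z_p^\times$, each with its Haar probability measure. The ring $\widehat\Z$ acts on $\Q/\Z$ by multiplication. For $x\in\Q/\Z$ we write $\ord x$ for its order and $x=\sum_px_p$ for its decomposition into elements of prime power order. We often use that $\ord(x+y)\le\ord x\cdot\ord y$ and $\ord(hx)\ge(\ord x)/h$.

Both theorems follow from a statement about rational sets.

\begin{lem}\label{lem_key}
Let $H$ be a sufficiently large integer and let $X\subset\Q/\Z$ be finite. Suppose that for every $u\in U$ the set $f(u)X$ misses a closed arc of length $2/H$.
\begin{enumerate}
\item[(i)] If $f(t)=t$, then $|X|\ll H^2(\log\log H)^2$.
\item[(ii)] For any non-constant $f\in\Z[t]$ and any $\delta>0$, we have $|X|\ll_{f,\delta}H^{\theta+\delta}$.
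\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm_primes} and \ref{thm_poly} assuming Lemma \ref{lem_key}]
The lower bound was explained in the introduction. For the upper bounds we may assume that $\varepsilon$ is small. Let $H=\lceil4/\varepsilon\rceil$ and let $X\subset\T$ be a finite set whose size exceeds the relevant bound of Lemma \ref{lem_key}.

Write the group generated by $X$ as $\Gamma\oplus\Z\xi_1\oplus\dots\oplus\Z\xi_s$ with $\Gamma$ finite. Define a homomorphism $\iota$ from this group to $\Q/\Z$ which is the identity on $\Gamma$ and sends $\xi_i$ to $1/p_i$, for distinct primes $p_i$. If the $p_i$ are large enough, then $\iota$ is injective on $X$. By Lemma \ref{lem_key}, the set $f(u)\iota(X)$ is $\varepsilon/2$-dense for some $u\in U$.

By theorems of Vinogradov and Rhin \cite{Rh}, a non-constant real polynomial with irrational leading coefficient is equidistributed modulo $1$ along the primes. Detecting congruences by additive characters, we deduce that $(f(p)\xi_i)_{i\le s}$ is equidistributed in $\T^s$ along the primes $p\equiv u\pmod{|\Gamma|}$. So for some such $p$, each $f(p)x$ with $x\in X$ lies within $\varepsilon/4$ of $f(u)\iota(x)$. Then $f(p)X$ is $\varepsilon$-dense.
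\end{proof}

We prove Lemma \ref{lem_key} first for primes and then for general $f$. Two tools are common to both cases.

The first is Selberg's minorant \cite[Chapter 1]{Mo}. This is a real trigonometric polynomial of degree at most $H$ which lies below the indicator function of $[-1/H,1/H]$ and has integral $2/H-1/(H+1)$. Dividing it by its integral gives $\Psi(z)=\sum_{|h|\le H}w_he(hz)$ with
\begin{equation}\label{psi}
w_0=1,\qquad |w_h|\le\|\Psi\|_1\le3,\qquad\|\Psi'\|_1\ll H,
\end{equation}
where the last bound is Bernstein's inequality. If $vX$ misses the closed arc of length $2/H$ centred at $t$, then
\begin{equation}\label{gap}
\sum_{x\in X'}\Psi(vx-t)\le0\qquad\text{for every }X'\subset X.
\end{equation}

The second tool divides a large part of $X$ into clusters that hardly interact.

\begin{lem}\label{lem_cluster}
Let $X\subset\Q/\Z$ have $k\ge1$ elements, let $r\ge1$, and let $1\le Z_0\le\dots\le Z_r$. There are disjoint sets $C_1,\dots,C_J\subset X$, points $y_j\in C_j$ and indices $0\le i_j<r$ such that $\sum_j|C_j|\ge k^{1-1/r}$ and
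\[\ord(x-y_j)\le Z_{i_j}\quad(x\in C_j),\qquad\ord(x-y_j)>Z_{i_j+1}\quad(x\in C_{j'},\ j'>j).\]
\end{lem}

\begin{proof}
Pick $y_1\in X$ and let $B_i=\{x\in X:\ord(x-y_1)\le Z_i\}$. Since $|B_0|\ge1$ and $|B_r|\le k$, some $i_1<r$ satisfies $|B_{i_1+1}|\le k^{1/r}|B_{i_1}|$. Put $C_1=B_{i_1}$, delete $B_{i_1+1}$ from $X$, and repeat until nothing is left.
\end{proof}

\subsection*{The proof for primes}
We work with locally constant functions $F:\widehat\Z\to\mathbb{C}^J$. Let $\|F\|$ be the $L^2$ norm, and put
\[\|F\|_{[h]}:=\Bigl(\int_U|F(hu)|^2\,du\Bigr)^{1/2}.\]
Note that the coordinates of $hu$ are independent and uniform on the sets $p^{v_p(h)}\Z_p^\times$.

We have an orthogonal decomposition $L^2(\Z_p)=\mathcal V_p\oplus\mathcal W_p$, where
\begin{align*}
\mathcal V_p&:=\{\text{constants}\}\oplus\{\text{functions of mean zero supported on }\Z_p^\times\},\\
\mathcal W_p&:=\{\text{functions of mean zero that are constant on }\Z_p^\times\}.
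\end{align*}
Thus $g\in\mathcal V_p$ exactly when $g$ is constant on $p\Z_p$, the constant being its mean over $\Z_p^\times$. The mean of $|g|^2$ over $p^j\Z_p^\times$ is at most
\begin{equation}\label{local}
\Bigl(1-\frac1p\Bigr)^{-1}\|g\|^2\times\begin{cases}1&\text{if }g\in\mathcal V_p,\\ 1/p&\text{if }g\in\mathcal W_p,\ j=0,\\ p^j&\text{if }g\in\mathcal W_p,\ j\ge1.\end{cases}
\end{equation}
The first and third cases are immediate. In the second, if $g=a$ on $\Z_p^\times$, then $g$ has mean $-(p-1)a$ on $p\Z_p$, so $\|g\|^2\ge(p-1)|a|^2$.

Let $P_p$ be the orthogonal projection onto $\mathcal W_p$, acting in the $p$-th coordinate. For square-free $N$ put
\[F_N:=\prod_{p\mid N}P_p\prod_{p\nmid N}(1-P_p)F.\]
Then $F=\sum_NF_N$ is a finite orthogonal sum. We say that $F$ has \emph{level} $D$ if $F_N=0$ for all $N>D$. We say that $F$ has \emph{width} $w$ if it is a sum of functions each depending on at most $w$ coordinates. In that case every $F_N$ also has width $w$.

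\begin{lem}\label{lem_log}
If $D\ge3$ and $F$ has level $D$ and width $D$, then
\[\sum_{h\le D}\frac{\|F\|_{[h]}^2}{h}\ll\|F\|^2\log D.\]
\end{lem}

\begin{proof}
Let $\lambda$ be the product of the uniform measures on $\Z_p$ for $p\le D$ and on $\Z_p^\times$ for $p>D$. The sets $hU$ with $h\le D$ are disjoint. The restriction of $\lambda$ to $hU$ is $h^{-1}\prod_{p\le D}(1-1/p)$ times the law of $hu$. By Mertens' estimate, our sum is therefore $\ll\log D\int|F|^2d\lambda$.

In each coordinate $p>D$, the function $F$ lies in $\mathcal V_p$. Splitting $\mathcal V_p$ into its two summands gives $F=\sum_SF^S$, where $S$ is the set of $p>D$ at which the second summand is taken. This sum is orthogonal both for $\lambda$ and for Haar measure, and $F^S=0$ when $|S|>D$. For the remaining $S$ we have
\[\int|F^S|^2d\lambda=\prod_{p\in S}\Bigl(1-\frac1p\Bigr)^{-1}\|F^S\|^2\le4\|F^S\|^2.\qedhere\]
\end{proof}

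The main step is to remove the weight $1/h$.

\begin{lem}\label{lem_rec}
Let $Y\ge1$ and $K\ge3$. If $F$ has level $YK$ and width $K$, then
\[\sum_{h\le Y}\|F\|_{[h]}\ll Y\bigl(\sqrt{\log K}+\log\log(3Y)\bigr)\|F\|,\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Fix $K$. Let $B(L)$ be the least number such that $\sum_{h\le Y}\|F\|_{[h]}\le B(L)Y\|F\|$ whenever $1\le Y\le e^L$ and $F$ has level $YK$ and width $K$. The function $B$ is non-decreasing. Lemma \ref{lem_log} and Cauchy--Schwarz give
\begin{equation}\label{base}
B(L)\ll\sqrt{L+\log K}.
\end{equation}

Now take such an $F$, with $L:=\log Y\ge\log K$. For a prime $\ell\le Y$ and a function $g$ on $\Z_\ell$, let $\Delta g$ be the element of $\mathcal V_\ell$ given on $\Z_\ell^\times$ by
\[\Delta g(v):=g(\ell v)-(\text{mean of $g$ over }\Z_\ell^\times).\]
Let $G_\ell$ be the result of applying $\Delta$ to $F$ in the $\ell$-th coordinate. The triangle inequality and Jensen's inequality show that
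\begin{equation}\label{step}
\|F\|_{[\ell m]}\le\|F\|_{[m]}+\|G_\ell\|_{[m]}\qquad(\ell\nmid m).
\end{equation}
The operator $\Delta$ annihilates $\mathcal V_\ell$ and takes values in $\mathcal V_\ell$. Hence $G_\ell$ has level $YK/\ell$ and width $K$. The squared norm of an element of $\mathcal V_\ell$ is at most its mean square on $\Z_\ell^\times$, so \eqref{local} gives
\begin{equation}\label{Gnorm}
\|G_\ell\|\le\frac{\ell+1}{\sqrt{\ell-1}}\|P_\ell F\|.
\end{equation}

For $h\le Y$ write $L=\sum_{\ell\parallel h}\log\ell+r(h)$. Here $r(h)$ is $\log(Y/h)$ plus the logarithm of the square-full part of $h$, so $\sum_{h\le Y}r(h)^2\ll Y$. By \eqref{step},
\[L\sum_{h\le Y}\|F\|_{[h]}\le\sum_{h\le Y}r(h)\|F\|_{[h]}+\sum_{\ell m\le Y}\|F\|_{[m]}\log\ell+\sum_{\ell m\le Y}\|G_\ell\|_{[m]}\log\ell.\]
By Cauchy--Schwarz and Lemma \ref{lem_log}, the first sum on the right is $\ll Y\sqrt L\|F\|$. Similarly, using Chebyshev's bound, the second is
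\[\ll Y\sum_{m\le Y}\frac{\|F\|_{[m]}}m\ll YL\|F\|.\]
By the definition of $B$ and \eqref{Gnorm}, the third is at most
\[Y\sum_{\ell\le Y}\frac{\log\ell}{\ell}B(L-\log\ell)\|G_\ell\|
\le Y\Bigl(\sum_{\ell\le Y}\frac{(\ell+1)^2\log\ell}{\ell^2(\ell-1)}B(L-\log\ell)^2\Bigr)^{1/2}\Bigl(\sum_\ell\|P_\ell F\|^2\log\ell\Bigr)^{1/2}.\]
Splitting at $\ell=\sqrt Y$ and using Mertens' estimate, the sum in the first bracket is at most $(L/2+O(1))(B(L)^2+B(L/2)^2)$. The level controls the sum in the second bracket:
\[\sum_\ell\|P_\ell F\|^2\log\ell=\sum_N\|F_N\|^2\log N\le(L+\log K)\|F\|^2.\]
Since $\sqrt{(a^2+b^2)/2}\le(3a+b)/4$ for $a\ge b\ge0$, there is an absolute constant $C\ge1$ such that
\[\sum_{h\le Y}\|F\|_{[h]}\le\Bigl(C+\Bigl(1+\frac{C\log K}{L}\Bigr)\frac{3B(L)+B(L/2)}4\Bigr)Y\|F\|.\]

Finally let $L\ge12C\log K$ be arbitrary, and put $\gamma=2C(\log K)/L\le1/6$. Either $B(L)=B(L/2)$, or the last inequality, applied to all $Y$ with $L/2<\log Y\le L$, gives
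\[B(L)\le C+(1+\gamma)\frac{3B(L)+B(L/2)}4.\]
In both cases $B(L)\le(1+8\gamma)B(L/2)+8C$. We iterate this until $L<12C\log K$ and then apply \eqref{base}. There are $O(\log L)$ steps, and the values of $\gamma$ have sum at most $1/3$. Hence $B(L)\ll\sqrt{\log K}+\log L$. Together with \eqref{base} for smaller $L$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_key}(i)]
Let $L=\log H$ and $k=|X|$. The hypothesis passes to subsets, so it suffices to prove the bound when $2\le k\le H^2L^2$. Apply Lemma \ref{lem_cluster} with $r=\lceil\log_2k\rceil$ and $Z_i=H^{20i}$. The union $X'$ of the clusters has at least $k/2$ elements. Put
\[T(m):=\sum_{x\in X'}e(mx),\qquad F(m):=\Bigl(\sum_{x\in C_j}e(m(x-y_j))\Bigr)_{j\le J},\]
so that $\|F\|^2=|X'|\le k$.

If $z$ has order $q$, then $\int_Ue(uz)\,du=\mu(q)/\varphi(q)\ll q^{-1/2}$. For $x,x'$ in different clusters and $h\le H$, the order of $h(x-x')$ exceeds $H^{19}$. Expanding the square thus gives $\|T\|_{[h]}^2\le\|F\|_{[h]}^2+1$. By \eqref{psi} and \eqref{gap}, we have $|X'|\le6\sum_{h\le H}|T(hu)|$ for every $u\in U$. Integrating over $u$, we obtain
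\begin{equation}\label{start}
k\ll H+\sum_{h\le H}\|F\|_{[h]}.
\end{equation}

For $x\in C_j$ put $q_x=\ord(x-y_j)$. As $q_x\le H^{20r}$, we have $\omega(q_x)\le L^3$, so $F$ has width $L^3$. Let $\mathcal P$ be the set of primes dividing some $q_x$. Then $|\mathcal P|\le H^3$, and so
\[R:=\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr)^{-1}\ll L.\]
Only those $N$ composed of primes in $\mathcal P$ can have $F_N\ne0$. Applying \eqref{local} in each coordinate $p\in\mathcal P$ gives
\[\|F_N\|_{[h]}^2\le\frac RN\|F_N\|^2\prod_{p\mid(N,h)}p^{v_p(h)+1}.\]
We take square roots and sum over $h$, grouping according to the part of $h$ composed of primes dividing $N$. Since $1+\sum_{j\ge1}p^{(1-j)/2}\le5$, this yields
\begin{equation}\label{single}
\sum_{h\le H}\|F_N\|_{[h]}\le5^{\omega(N)}H\sqrt{\frac RN}\,\|F_N\|.
\end{equation}

Let $s\ge1$ be the least integer with $2^s\ge R^{51}$, and put $K:=LR(10L^3)^s$. Then $s\ll\log L$ and $\log K\ll(\log L)^2$. We split the $N>HK$ according to whether $\omega(N)>s$ or not.

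By \eqref{single} and Cauchy--Schwarz, the $N$ with $\omega(N)>s$ contribute at most
\[H\sqrt{Rk}\Bigl(\sum_{\omega(N)>s}\frac{25^{\omega(N)}}N\Bigr)^{1/2}\le H\sqrt{Rk}\Bigl(2^{-s}\prod_{p\in\mathcal P}\Bigl(1+\frac{50}p\Bigr)\Bigr)^{1/2}\le H\sqrt k\]
to the sum in \eqref{start}.

For the other $N$ we treat the points of $X'$ one at a time. A non-trivial additive character $g$ of $\Z_p$ has mean $a\in\{0,-1/(p-1)\}$ over $\Z_p^\times$. Subtracting $(g-a)1_{\Z_p^\times}\in\mathcal V_p$ from $g$ shows that $\|P_pg\|^2\le1/(p-1)$. The trivial character is annihilated by $P_p$. Therefore
\[\|F_N\|\le\sqrt{\frac RN}\,\#\{x\in X':N\mid q_x\}.\]
Each $q_x$ has at most $(2L^3)^s$ square-free divisors with at most $s$ prime factors. By \eqref{single}, the $N>HK$ with $\omega(N)\le s$ thus contribute at most
\[5^sH\cdot\frac R{HK}\cdot k(2L^3)^s=\frac kL\le H\sqrt k.\]

What remains is $\sum_{N\le HK}F_N$, which has level $HK$, width $K$ and norm at most $\sqrt k$. By Lemma \ref{lem_rec} it contributes $O(H\sqrt k\log L)$. So \eqref{start} gives $k\ll H\sqrt k\log L$, as required.
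\end{proof}

\subsection*{The general case}
We turn to Lemma \ref{lem_key}(ii). We may assume $\delta\le1/2$, and we set
\[\eta:=\delta/2,\qquad S:=H^{4/3+\eta}.\]
Constants may now depend on $f$ and $\delta$, and $A\lesssim B$ means that $A\ll_\gamma H^\gamma B$ for every $\gamma>0$. If $q\le H^{O(1)}$, then $O(1)^{\omega(q)}\lesssim1$ and $q$ has $\lesssim1$ divisors. By Rankin's trick, there are also $\lesssim1$ integers up to $H^{O(1)}$ with the same prime factors as $q$.

We begin by choosing a random multiplier. Let $p_0\ge10\deg f$ be so large that, for $p>p_0$, reduction modulo $p$ preserves the degree of $f$ and the multiplicities of its roots. For $p>p_0$ let
\[\Omega_p:=\{n\in\Z_p^\times:p\nmid f(n)f'(n)\}.\]
For $p\le p_0$ let $\Omega_p\subset\Z_p^\times$ be a sufficiently small ball around a point where $f'\neq0$. Let $\rho_p$ be the law of $f(n)$ for $n$ uniform on $\Omega_p$, and let $v\in\widehat\Z$ have law $\rho=\prod_p\rho_p$. Then $v=f(u)$ for some $u\in U$. By Hensel's lemma, $\rho_p$ is uniform on a ball when $p\le p_0$. When $p>p_0$, it is supported on $\Z_p^\times$ and its density depends only on the residue modulo $p$.

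For $p>p_0$ we can thus write the density of $\rho_p$, relative to the uniform measure on $\Z_p^\times$, as $\sum_{\chi\bmod p}r_\chi\chi$ with $r_\chi=\int\overline\chi\,d\rho_p$. Let $\rho_p^\flat$ be the part coming from the non-principal $\chi$ of order dividing $\kappa$. For $p\le p_0$ let $\rho_p^\flat=0$. In all cases put $\rho_p^\sharp=\rho_p-\rho_p^\flat$.

For $p>p_0$, Weil's bounds \cite[Chapter 11]{IK} give $\sum_{n\bmod p}e(af(n)/p)\ll\sqrt p$ when $p\nmid a$. They also give $\sum_{n\bmod p}\chi(f(n))\ll\sqrt p$, and hence $r_\chi\ll p^{-1/2}$, when the order of $\chi$ does not divide $\kappa$. A Gauss sum modulo $p$ has modulus $\sqrt p$, or $1$ for the principal character. Writing $\widehat\sigma(z)=\int e(nz)\,d\sigma(n)$, we obtain the following for every prime power $q=p^j>1$.
\begin{enumerate}
\item[(a)] The measure $\rho_p$ is at most $O(1)$ times Haar measure on $\Z_p$. The measures $\rho_p^\flat$ and $\rho_p^\sharp$ are real, have total variation $O(1)$, and have total mass $0$ and $1$ respectively.
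\item[(b)] For $p\nmid a$, both $\widehat{\rho_p^\flat}(a/q)$ and $\widehat{\rho_p^\sharp}(a/q)$ are $O(q^{-1/2})$.
\item[(c)] On $(\Z/q\Z)^\times$, the function $a\mapsto\widehat{\rho_p^\flat}(a/q)$ vanishes unless $q=p>p_0$. In that case it is a combination of the non-principal characters of order dividing $\kappa$, with coefficients $O(p^{-1/2})$. The function $a\mapsto\widehat{\rho_p^\sharp}(a/q)$ is a combination of the characters modulo $q$, with coefficients $O(1/q)$.
\end{enumerate}
For $p\le p_0$, properties (b) and (c) hold because the transforms vanish unless $q\ll1$.

For $z\in\Q/\Z$ we define, with products over $p\mid\ord z$,
\[\Theta(z):=\prod_p\bigl(e(vz_p)-\widehat{\rho_p}(z_p)\bigr),\qquad\alpha(z):=\prod_p\widehat{\rho_p^\flat}(z_p),\qquad\beta(z):=\prod_p\widehat{\rho_p^\sharp}(z_p).\]
Only $\Theta$ is random. The other two factors satisfy an inequality of large sieve type. Let $\sq(n)$ be the largest integer whose square divides $n$.

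\begin{lem}\label{lem_sieve}
Let $1\le M,Q\le H^3$. Let $c(z_1,z_2)$ be complex numbers indexed by pairs in $\Q/\Z$ whose orders $s_1,s_2$ are coprime and satisfy $s_1\le S$ and $s_1s_2\le Q$. Then
\[\sum_{n\le M}\frac1{\sq(n)}\Bigl|\sum_{\substack{z_1,z_2\\(s_1s_2,n)=1}}c(z_1,z_2)\alpha(nz_1)\beta(nz_2)\Bigr|^2\lesssim W\sum_{z_1,z_2}|c(z_1,z_2)|^2,\]
where $W=Q+M^2$ if $\kappa\le2$, and $W=Q+MS$ otherwise.
\end{lem}

\begin{proof}
By duality, it suffices to show for all $(b_n)_{n\le M}$ that
\[\Sigma:=\sum_{z_1,z_2}\Bigl|\sum_{(n,s_1s_2)=1}b_n\alpha(nz_1)\beta(nz_2)\Bigr|^2\lesssim W\sum_n\sq(n)|b_n|^2.\]
By (c), $\alpha(a/s_1)$ is a combination of $\lesssim1$ characters $\chi$ modulo $s_1$, with coefficients $\lesssim s_1^{-1/2}$. Likewise $\beta(a/s_2)$ is a combination of the characters $\psi$ modulo $s_2$, with coefficients $\lesssim1/s_2$. Summing over the numerators of $z_1,z_2$ by orthogonality gives
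\begin{equation}\label{dual}
\Sigma\lesssim\sum_{s_1,s_2}\sum_\chi\frac1{\varphi(s_2)}\sum_\psi\Bigl|\sum_nb_n\chi(n)\psi(n)\Bigr|^2\le\sum_{s_1,s_2}\sum_\chi\sum_{a\bmod s_2}\Bigl|\sum_{n\equiv a\bmod s_2}b_n\chi(n)\Bigr|^2.
\end{equation}
The sum over $a$ is at most $(1+M/s_2)\sum|b_n|^2$. Summing over $s_1\le S$ and $s_2\le Q/s_1$ gives the bound with $W=Q+MS$. If $\kappa=1$, then only $s_1=1$ occurs, and we get the bound with $Q+M$.

If $\kappa=2$, then $s_1$ is odd and $\chi$ is the Jacobi symbol modulo $s_1$. We use a classical argument for real characters (cf.\ \cite{El}). By positivity, we extend the last sum in \eqref{dual} to all odd $s_1\le Q/s_2$. Expanding the square gives
\[\Sigma\lesssim\sum_{n,n'\le M}|b_nb_{n'}|\sum_{\substack{s_2\le Q\\ s_2\mid n-n'}}\Bigl|\sum_{\substack{s_1\le Q/s_2\\ s_1\text{ odd}}}\Bigl(\frac{nn'}{s_1}\Bigr)\Bigr|.\]
If $nn'$ is not a square, then there are $\lesssim1$ choices for $s_2$. The innermost sum is then a sum of a non-principal character modulo $4nn'$, so it is $\lesssim M$ by the P\'olya--Vinogradov inequality. These terms contribute $\lesssim M^2\sum|b_n|^2$. The terms where $nn'$ is a square contribute
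\[\lesssim Q\sum_{m\text{ square-free}}\Bigl(\sum_a|b_{ma^2}|\Bigr)^2\lesssim Q\sum_n\sq(n)|b_n|^2\]
by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_key}(ii)]
Suppose for a contradiction that $|X|=\lceil H^{\theta+\delta}\rceil\le H^4$, with $H$ large. Apply Lemma \ref{lem_cluster} with $r=\lceil16/\delta\rceil$ and $Z_i=H^{10^{i+1}}$. Keep only the clusters with one value of $i_j$, chosen to retain the most points. Their union $X'$ has size
\begin{equation}\label{klarge}
k\gg H^{\theta+3\delta/4}.
\end{equation}
For some $Z$ with $H^{10}\le Z\le H^{O(1)}$, we have $\ord(x-y_j)\le Z$ for $x\in C_j$, and $\ord(y_j-y_{j'})>Z^{10}$ for $j\ne j'$. Put $D_j=C_j-y_j$.

\medskip
\noindent\emph{Removing characters of large conductor.}
Let $x\in D_j$. For a measure $\sigma$ on $\Z_p$, let $x_p\sigma$ denote its image under $n\mapsto nx_p$. The point mass at $vx$ is the convolution, over $p\mid\ord x$, of the measures
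\[\delta_{vx_p}=(\delta_{vx_p}-x_p\rho_p)+x_p\rho_p^\flat+x_p\rho_p^\sharp.\]
Expanding the convolution gives $\lesssim1$ terms. In a given term, let $s_1$ be the product of the primes at which the middle summand is chosen. We claim that if $s_1>S$, then the integral of any translate of $\Psi$ against this term is $O(H^{-c})$, for some $c=c(f,\delta)>0$.

By (a), the other factors have total variation $\lesssim1$. So it suffices to obtain a power saving, uniformly in $t$, for
\[I:=\frac1q\sum_{n\bmod q}\chi(n)\Psi\Bigl(\frac nq-t\Bigr),\]
where $\chi$ is primitive modulo $s_1$ and $q\le Z$ has the same prime factors as $s_1$. Let $N=\lfloor s_1^{1/4}H^{\eta/2}\rfloor$. Since $s_1$ is square-free, Burgess' bound \cite{Bu} states that any sum of $N$ consecutive values of $\chi$ is
\[\ll_{m,\gamma}N^{1-1/m}s_1^{(m+1)/(4m^2)+\gamma}\]
for all integers $m\ge1$ and all $\gamma>0$. As $s_1\le H^{O(1)}$, a large $m$ and a small $\gamma$ make this $O(NH^{-c'})$ for some $c'>0$. Replacing $n$ by $n+i$ in $I$, averaging over $1\le i\le N$ and using \eqref{psi}, we find
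\[I\ll\frac{H^{-c'}}q\sum_{n\bmod q}\Bigl|\Psi\Bigl(\frac nq-t\Bigr)\Bigr|+\frac{N\|\Psi'\|_1}q\ll H^{-c'}+\frac{NH}{s_1}\ll H^{-c'}+H^{-\eta/4}.\]
This proves the claim.

The terms with $s_1\le S$ add up to a real measure. The integral of $e(h\,\cdot)$ against it is $\Phi(hx)$, where
\[\Phi(z):=\sum_{\substack{z=z_0+z_1+z_2\\ \ord z_1\le S}}\Theta(z_0)\alpha(z_1)\beta(z_2)\]
and $z_0,z_1,z_2$ are required to have pairwise coprime orders. Indeed, at a prime with $hx_p=0$ the three summands contribute $0,0,1$ by (a), and $\alpha$ vanishes unless its argument has square-free order. Note that $\Phi(0)=1$. Hence \eqref{psi} and \eqref{gap} imply, for every value of $v$, that
\[k\ll\sum_{h\le H}\Bigl|\sum_je(hvy_j)\sum_{x\in D_j}\Phi(hx)\Bigr|.\]

\medskip
\noindent\emph{Separating the clusters.}
We apply Cauchy--Schwarz, using $\sum_{h\le H}\sq(h)\lesssim H$, and take expectations. As a function of $v$, each $\Phi(hx)$ is a combination of characters $e(vz)$ with $\ord z\le Z$, whose coefficients have absolute sum $\lesssim1$. A cross term between two different clusters therefore involves only frequencies of order at least $Z^8/H\ge H^{79}$. By (b) we have $\E\, e(vz)\ll(\ord z)^{-1/3}$, so these terms are negligible. Thus
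\begin{equation}\label{second}
k^2\lesssim H\sum_jV(D_j),\qquad V(D):=\sum_{h\le H}\frac1{\sq(h)}\E\Bigl|\sum_{x\in D}\Phi(hx)\Bigr|^2.
\end{equation}

\medskip
\noindent\emph{Estimating one cluster.}
Fix $D=D_j$. For $d\le H$ put
\[c_d(z):=\#\{x\in D:d\mid\ord x,\ dx=z\},\qquad m_d:=\sum_zc_d(z).\]
Then $c_d(z)\le d$ and $\sum_dm_d\lesssim|D|$. Sorting the points $x$ according to $d=(h,\ord x)$, writing $h=dn$, and using the divisor bound for $h$, we get
\[V(D)\lesssim\sum_{d\le H}\sum_{n\le H/d}\frac1{\sq(n)}\E\Bigl|\sum_{(\ord z,n)=1}c_d(z)\Phi(nz)\Bigr|^2.\]
Fix $d$ and put $M=H/d$ and $Q=H^{2+\eta}/d$. Since $n$ is coprime to $\ord z$, the terms of $\Phi(nz)$ are $\Theta(nz_0)\alpha(nz_1)\beta(nz_2)$, with $z=z_0+z_1+z_2$ as before. We split them according to the size of $s_1s_2$, where $s_i=\ord z_i$.

By (b), each term with $s_1s_2>Q$ is $\lesssim Q^{-1/2}$. These terms contribute
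\[\lesssim\frac{Mm_d^2}Q=H^{-1-\eta}m_d^2.\]

For the terms with $s_1s_2\le Q$, we first show that
\begin{equation}\label{theta}
\E\Bigl|\sum_{\substack{\ord z_0\le Z\\(\ord z_0,n)=1}}a(z_0)\Theta(nz_0)\Bigr|^2\lesssim\sum_{z_0}|a(z_0)|^2
\end{equation}
for any complex numbers $a(z_0)$. Since the coordinates of $v$ are independent, two terms are orthogonal unless their orders have the same prime factors. So it suffices to consider $z_0$ of one fixed order $q$. Then $\Theta(nz_0)$ is the image of $e(vnz_0)$ under the orthogonal projection $\prod_{p\mid q}(1-\E_p)$ of $L^2(\rho)$, where $\E_p$ averages over the $p$-th coordinate. We drop this projection and use (a) to replace $\rho$ by Haar measure, at the cost of a factor $O(1)^{\omega(q)}$. The frequencies $nz_0$ are distinct, so Parseval's identity gives \eqref{theta}.

We apply \eqref{theta}, and then Lemma \ref{lem_sieve} for each fixed $z_0$, with the coefficients $c_d(z_0+z_1+z_2)$ restricted to $s_1s_2$ coprime to $\ord z_0$. Each $z$ has $\lesssim1$ decompositions, so the terms with $s_1s_2\le Q$ contribute
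\[\lesssim W\sum_zc_d(z)^2\le Wdm_d\ll H^{\theta-1+\eta}m_d.\]
Here we used $Qd=H^{2+\eta}$, $M^2d\le H^2$ and $MSd=H^{7/3+\eta}$. Summing over $d$ gives
\[V(D)\lesssim H^{-1-\eta}|D|^2+H^{\theta-1+\eta}|D|.\]

Inserting this into \eqref{second}, we obtain $k^2\lesssim H^{-\eta}k^2+H^{\theta+\eta}k$. Hence $k\lesssim H^{\theta+\delta/2}$, which contradicts \eqref{klarge} when $H$ is large.
\end{proof}

\section{AI declaration}

The arguments and the text of this paper were produced by an AI system.

\end{document}
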